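# VARIANCE EXPANSIONS FOR RANDOMLY SAMPLED DIFFUSIONS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short proof of the expansions of Aït-Sahalia and Mykland (2004) for the asymptotic variance of estimators of a diffusion observed at random times. The serial correlation term, originally analyzed by renewal theory, is expanded by applying one scalar inequality to the generator of the process. The same argument yields every order of the expansion, for all arithmetic or nonarithmetic sampling laws with enough moments, and for regular or singular estimating functions. We also correct the formulas for joint estimation of the drift and diffusion parameters.

**1. Introduction.** The precision of an estimator of a discretely observed diffusion depends on a transition law that can seldom be written down. Aït-Sahalia and Mykland (2004), hereafter AM, avoid this obstacle by expanding the asymptotic variance in the scale of the sampling intervals. Their model is

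$$dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\gamma)\,dW_t, \tag{1}$$

observed at intervals distributed as $\varepsilon\Delta_0$, with $\Delta_0$ random and $\varepsilon$ small.

Their Theorem 1 expands the asymptotic variance $\Omega$ in terms of the expansions of a derivative matrix $D$ and a long-run covariance matrix $S$. The work lies in their Lemmas 1–4, which produce the latter expansions. The hardest part is the serial correlation in $S$. AM represent it as an integral against a renewal function, apply the renewal theorem separately to arithmetic and nonarithmetic laws, and conclude by uniform integrability. Estimating functions with a singularity at zero sampling interval require further calculations.

Our proof rests on one identity. Let $-L$ be the generator of $X$ and $\varphi(z)=E[e^{-z\Delta_0}]$. The transition operator of the sampled chain is $P=\varphi(\varepsilon L)$. Hence, on functions of mean zero,

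$$\varepsilon E[\Delta_0]\sum_{k\ge0}P^k=\psi(\varepsilon L)L^{-1},\qquad \psi(z)=\frac{E[\Delta_0]\,z}{1-\varphi(z)}. \tag{2}$$

Since $L$ is self-adjoint, it suffices to expand the scalar function $\psi$. All the remaining expectations, singular or not, are instances of a single Taylor formula. The joint estimation problem reduces to the one-parameter problems by a row operation.

We use none of AM's lemmas. Their Theorem 1 is proved under its own hypotheses, with the corrections described in Section 3.4. The expansions of $D$ and $S$ are proved to all orders, under integrability conditions that AM leave implicit and that Section 3.3 spells out.

The ingredients have earlier sources. The operator $\Gamma$, the functions $q$ and $r$, and the identity (15) below are from AM, who build on Aït-Sahalia and Mykland (2003). Expansion by iterated generators is classical [see, e.g., Florens-Zmirou (1989)], and Jacobsen (2001) expands asymptotic variances for small nonrandom intervals. Spectral formulas for the variance of a reversible chain are standard [see Kipnis and Varadhan (1986)]. The closest use of $P=\varphi(\varepsilon L)$ is by Chorowski and Trabs (2016), who construct nonparametric estimators from it. Time reversal is used for moment conditions by Hansen and Scheinkman (1995). Our contribution is to derive the AM expansions from (2).

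Section 2 describes the model and Section 3 states the results. Section 4 gives two examples which show that the printed statements need amendment. Section 5 contains extensions, Section 6 the proofs and Section 7 our conclusions. We write AM(22) for equation (22) of arXiv:math/0503679.

## 2. Sampling model and estimators.

2.1. *The diffusion and its observation times.* All expectations are taken at the true parameter $\beta_0$, which we omit from $\mu$ and $\sigma$. We need only the following part of AM's Assumption 1, written in the original state variable.

ASSUMPTION 1. On the state space $(\underline x,\bar x)$, the functions $\mu$ and $\sigma>0$ are smooth, the scale function is unbounded at both ends, and $\tilde\mu=\mu/\sigma-\partial\sigma/2$ satisfies

$$\liminf_{x\to\underline x}\tilde\mu(x)>0,\qquad \limsup_{x\to\bar x}\tilde\mu(x)<0 .$$

The process is stationary, with density $\pi\propto\sigma^{-2}\exp\int 2\mu/\sigma^2$.

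ASSUMPTION 2. The intervals $\Delta_k=\tau_k-\tau_{k-1}$, $k\ge 1$, are i.i.d., independent of $X$, and distributed as $\varepsilon\Delta_0$ with $\Delta_0>0$. With $m_k=E[\Delta_0^k]$, we have $m_2<\infty$.

The observations are $Y_k=X_{\tau_k}$, where $\tau_0=0$. Let $L^2=L^2(\pi)$, with norm $\|\cdot\|$, and let $L^2_0$ be its subspace of functions with mean zero.

We use one classical fact about scalar diffusions [see Fukushima (2014)]. When the scale function is unbounded at both ends, the transition semigroup on $L^2$ is $e^{-tL}$, where $L\ge0$ is the self-adjoint operator associated with the closed form

$$\mathcal E(f,g)=\tfrac12\int\sigma^2\,\partial f\,\partial g\;\pi . \tag{3}$$

The domain of the form consists of the locally absolutely continuous $f\in L^2$ with $\sigma\partial f\in L^2$.

By Itô's formula, a $C^2$ function $f$ lies in the domain of $L$, with $Lf=-\mu\partial f-\frac12\sigma^2\partial^2f$, whenever this expression, $f$ and $\sigma\partial f$ are in $L^2$. Averaging $e^{-tL}$ over $t=\varepsilon\Delta_0$ gives $P=\varphi(\varepsilon L)$.

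2.2. *The estimators and their asymptotic variance.* The parameter $\beta$ is $\theta$, $\gamma$ or $(\theta,\gamma)$. It is estimated by the generalized method of moments from a vector $h(y_1,y_0,\delta,\beta,\varepsilon)$. The estimator has limit $\bar\beta(\varepsilon)$, the root of $E[h(Y_1,Y_0,\Delta_1,\beta,\varepsilon)]=0$, and $\bar\beta(0)=\beta_0$.

A dot denotes differentiation in $\beta$ and a prime denotes transposition. After forming $\dot h$, we substitute $\beta=\bar\beta(\varepsilon)$ everywhere. Thus $\beta$ leaves the notation, and $\partial_\varepsilon$ is a total derivative. With $h^{[k]}=h(Y_{k+1},Y_k,\Delta_{k+1},\varepsilon)$, put

$$D=E[\dot h^{[0]}],\qquad S_0=E[h^{[0]}h^{[0]\prime}],\qquad T=\sum_{k\ge1}E[h^{[0]}h^{[k]\prime}+h^{[k]}h^{[0]\prime}],$$

and $S=S_0+T$. Like AM, we start from the standard formula $\Omega=\varepsilon m_1(D'S^{-1}D)^{-1}$ for the asymptotic variance [see Hansen (1982)]. With as many equations as parameters, it reads

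$$\Omega=\varepsilon m_1D^{-1}S(D^{-1})' . \tag{4}$$

We keep AM's form of the estimating function.

ASSUMPTION 3. We have $h=\tilde h+H/\delta$, where $H$, $\partial_{y_1}H$ and $\dot H$ vanish at $(y_0,y_0,0,0)$ for every $y_0$. The case $H\equiv0$ is allowed.

## 3. Expanding the asymptotic variance.

3.1. *One Taylor formula.* Consider the process

$$Z_t=(X_{t\Delta_0},\,X_0,\,t\Delta_0,\,t),\qquad 0\le t\le\varepsilon_0 .$$

Then $Z_\varepsilon$ has the law of $(Y_1,Y_0,\Delta_1,\varepsilon)$, and $Z_0=(Y_0,Y_0,0,0)$. Given $\Delta_0$, the generator of $Z$ is AM's generalized infinitesimal generator

$$\Gamma=\Delta_0\Big(\partial_\delta+\mu(y_1)\partial_{y_1}+\tfrac12\sigma^2(y_1)\partial_{y_1}^2\Big)+\partial_\varepsilon .$$

Let $g(y_1,y_0,\delta,\varepsilon)$ be a function that may also depend on $\Delta_0$. We call it *regular of order $N$* if $\Gamma^kg$ is $C^2$ in $y_1$ and $C^1$ in $(\delta,\varepsilon)$ for $k<N$, and

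- (a) $\sup_{t\le\varepsilon_0}E|\Gamma^kg(Z_t)|<\infty$ for $k\le N$;
- (b) $E[\int_0^{\varepsilon_0}(\sigma\partial_{y_1}\Gamma^kg)^2(Z_t)\,dt\mid X_0,\Delta_0]<\infty$ almost surely for $k<N$.

We call $F=\sum_{p=0}^2\delta^{-p}f_p$ *$n$-admissible* if each $\Delta_0^{-p}f_p$ is regular of order $n+p$. We then set

$$\mathcal M_n[F]=\sum_{p=0}^2\ \sum_{k<n+p}\frac{\varepsilon^{k-p}}{k!}\,E[\Delta_0^{-p}\,\Gamma^kf_p(Z_0)] . \tag{5}$$

Products involving $h$ are put in this form by multiplying out $\tilde h+H/\delta$. Throughout, $n\ge1$.

LEMMA 1 (Taylor formula). *If $F$ is $n$-admissible, then $E[F(Z_\varepsilon)]=\mathcal M_n[F]+O(\varepsilon^n)$. If (a) holds with second moments, the same is true in $L^2$ with all expectations conditional on $Y_0$.*

3.2. *Summing the serial correlations.*

LEMMA 2 (Spectral gap). *Under Assumption 1, there is $\kappa>0$ such that $L\ge\kappa$ on $L_0^2$. Hence, under Assumption 2, $P$ has norm at most $\varphi(\varepsilon\kappa)<1$ on $L_0^2$.*

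Following AM, write

$$E[h_j^{[0]}\mid Y_0]=\varepsilon^{\alpha_j}q_j(Y_0,\varepsilon),\qquad r_j=\varepsilon m_1\sum_{k\ge0}P^kq_j , \tag{6}$$

where $\alpha_j\ge0$ is an integer. The function $q_j$ has mean zero by the definition of $\bar\beta$. Let $c_k$ be the coefficients of the formal reciprocal of the series $\sum_k(-z)^km_{k+1}/((k+1)!\,m_1)$. The first three are

$$c_0=1,\qquad c_1=\frac{m_2}{2m_1},\qquad c_2=\frac{m_2^2}{4m_1^2}-\frac{m_3}{6m_1}.$$

LEMMA 3 (Expansion of $r$). *Let Assumptions 1 and 2 hold, and drop the index $j$.*

1. *Suppose that $m_{n+1}<\infty$ and that $q=\sum_{l<n}\varepsilon^lq^{(l)}+O(\varepsilon^n)$ in $L^2$, with $q^{(l)}$ in the domain of $L^{n-1-l}$. Then $r=\rho+O(\varepsilon^n)$ in $L^2$, where*
$$\rho=\sum_{k+l<n}c_k\,\varepsilon^{k+l}L^{k-1}q^{(l)} . \tag{7}$$
2. *Suppose only that $q\to q^{(0)}$ in $L^2$. Then $r=L^{-1}q+\varepsilon c_1q^{(0)}+o(\varepsilon)$ in $L^2$.*

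*For $g\in L_0^2$, the function $L^{-1}g$ is determined by having mean zero and*

$$\partial(L^{-1}g)(y)=-\frac{2}{\sigma^2(y)\pi(y)}\int_{\underline x}^yg\,\pi . \tag{8}$$

Part 2 is AM's Lemma 2, without their conditions on the generator applied to $q$. The expansion of $q$ needed in part 1 can be obtained from the conditional form of Lemma 1.

3.3. *The $D$ and $S$ matrices.* We regard $\rho_j$ as a function of $(y_1,\varepsilon)$.

THEOREM 1 (Expansions of $D$ and $S$). *Let Assumptions 1–3 hold.*

1. *If $\dot h$ and $hh'$ are $n$-admissible, then*
$$D=\mathcal M_n[\dot h]+O(\varepsilon^n),\qquad S_0=\mathcal M_n[hh']+O(\varepsilon^n). \tag{9}$$
2. *If, in addition, each $q_j$ satisfies the conditions of Lemma 3(1) and the products $h_i\rho_j$ are $n$-admissible, then*
$$T_{ij}=\frac{\varepsilon^{\alpha_j-1}\mathcal M_n[h_i\rho_j]+\varepsilon^{\alpha_i-1}\mathcal M_n[h_j\rho_i]}{m_1}+O(\varepsilon^{\min(\alpha_i,\alpha_j)+n-1}). \tag{10}$$

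*Each $\mathcal M_n[\cdot]$ in (9) and (10) is a polynomial in $\varepsilon$.*

For $n=3$, the terms of (5) that do not involve $H$ give AM(22), AM(23) and AM(32). For $n=2$, the terms that do involve $H$ give AM(24), AM(25) and AM(33). AM write $r_j$ where we write its Taylor polynomial $\rho_j$. Theorem 1 therefore contains the formulas of their Lemmas 1 and 3, with the same error terms.

The hypotheses require comment. AM's class $\mathcal D^J$ controls integrability in $y_1$ only, with the other arguments fixed. It does not even make $S_0$ finite, since $h$ may grow arbitrarily fast in $y_0$. Their proofs apply a Taylor formula, AM(54), to $\dot h$, $hh'$ and $h_ir_j$, and they note that $r$ must be expandable in $\varepsilon$. Admissibility states conditions for that formula, for those same functions, and Lemma 3 proves the expandability.

Section 4.1 shows that the condition $m_{n+1}<\infty$ cannot be dropped. Section 5.1 gives a version with no condition on the products $h_i\rho_j$, and a set of primitive sufficient conditions.

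3.4. *The $\Omega$ matrix.* Theorem 1 gives $D$ and $S$ up to $O(\varepsilon^3)$ with $n=3$ if all $\alpha_j\ge1$, and with $n=4$ in any case. The next result is AM's Theorem 1. It requires only the displayed expansions. As in AM's formulas, $\theta$ and $\gamma$ are scalars with one equation each, and the leading coefficients that appear in denominators are nonzero.

THEOREM 2 (Expansion of $\Omega$).

1. *For $\beta=\theta$, suppose that $D=\varepsilon D^{(1)}+\varepsilon^2D^{(2)}+O(\varepsilon^3)$ and $S=\varepsilon S^{(1)}+\varepsilon^2S^{(2)}+O(\varepsilon^3)$. Then $\Omega=\Omega_\theta^{(0)}+\varepsilon\Omega_\theta^{(1)}+O(\varepsilon^2)$, where*
$$\Omega_\theta^{(0)}=\frac{m_1S^{(1)}}{(D^{(1)})^2},\qquad \Omega_\theta^{(1)}=m_1\frac{D^{(1)}S^{(2)}-2D^{(2)}S^{(1)}}{(D^{(1)})^3}.$$

2. *For $\beta=\gamma$, suppose that $D=\sum_{k=0}^2\varepsilon^kD^{(k)}+O(\varepsilon^3)$ and $S=\sum_{k=0}^2\varepsilon^kS^{(k)}+O(\varepsilon^3)$. Then $\Omega=\sum_{k=1}^3\varepsilon^k\Omega_\gamma^{(k)}+O(\varepsilon^4)$, where*
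$$\Omega_\gamma^{(1)}=\frac{m_1S^{(0)}}{(D^{(0)})^2},\qquad \Omega_\gamma^{(2)}=m_1\frac{D^{(0)}S^{(1)}-2D^{(1)}S^{(0)}}{(D^{(0)})^3},$$
$$\Omega_\gamma^{(3)}=m_1\frac{3(D^{(1)})^2S^{(0)}-2D^{(0)}D^{(2)}S^{(0)}-2D^{(0)}D^{(1)}S^{(1)}+(D^{(0)})^2S^{(2)}}{(D^{(0)})^4}.$$

3. *For $\beta=(\theta,\gamma)$, suppose that*
$$D=\begin{pmatrix}\varepsilon d^{(1)}_{\theta\theta}+\varepsilon^2d^{(2)}_{\theta\theta}+O(\varepsilon^3)&\varepsilon d^{(1)}_{\theta\gamma}+O(\varepsilon^2)\\ \varepsilon d^{(1)}_{\gamma\theta}+O(\varepsilon^2)&d^{(0)}_{\gamma\gamma}+\varepsilon d^{(1)}_{\gamma\gamma}+O(\varepsilon^2)\end{pmatrix},$$
*and that the symmetric matrix $S$ has the same form, with $s$ in place of $d$. Put $u=d^{(1)}_{\theta\gamma}/d^{(0)}_{\gamma\gamma}$, $v=d^{(1)}_{\gamma\theta}/d^{(1)}_{\theta\theta}$ and*
$$\begin{aligned}
\tilde d^{(2)}_{\theta\theta}&=d^{(2)}_{\theta\theta}-ud^{(1)}_{\gamma\theta},&\quad \tilde s^{(2)}_{\theta\theta}&=s^{(2)}_{\theta\theta}-2us^{(1)}_{\theta\gamma}+u^2s^{(0)}_{\gamma\gamma},\\
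\tilde d^{(1)}_{\gamma\gamma}&=d^{(1)}_{\gamma\gamma}-vd^{(1)}_{\theta\gamma},& \tilde s^{(1)}_{\gamma\gamma}&=s^{(1)}_{\gamma\gamma}-2vs^{(1)}_{\theta\gamma}+v^2s^{(1)}_{\theta\theta},\\
&&\tilde s^{(1)}_{\theta\gamma}&=s^{(1)}_{\theta\gamma}-vs^{(1)}_{\theta\theta}-us^{(0)}_{\gamma\gamma}.
\end{aligned} \tag{11}$$
*Then*
$$\Omega=\begin{pmatrix}\omega^{(0)}_{\theta\theta}+\varepsilon\omega^{(1)}_{\theta\theta}+O(\varepsilon^2)&\varepsilon\omega^{(1)}_{\theta\gamma}+O(\varepsilon^2)\\ \varepsilon\omega^{(1)}_{\theta\gamma}+O(\varepsilon^2)&\varepsilon\omega^{(1)}_{\gamma\gamma}+\varepsilon^2\omega^{(2)}_{\gamma\gamma}+O(\varepsilon^3)\end{pmatrix},$$
*where*
$$\omega^{(0)}_{\theta\theta}=\frac{m_1s^{(1)}_{\theta\theta}}{(d^{(1)}_{\theta\theta})^2},\qquad \omega^{(1)}_{\gamma\gamma}=\frac{m_1s^{(0)}_{\gamma\gamma}}{(d^{(0)}_{\gamma\gamma})^2},\qquad \omega^{(1)}_{\theta\gamma}=\frac{m_1\tilde s^{(1)}_{\theta\gamma}}{d^{(1)}_{\theta\theta}d^{(0)}_{\gamma\gamma}},$$
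$$\omega^{(1)}_{\theta\theta}=m_1\frac{d^{(1)}_{\theta\theta}\tilde s^{(2)}_{\theta\theta}-2\tilde d^{(2)}_{\theta\theta}s^{(1)}_{\theta\theta}}{(d^{(1)}_{\theta\theta})^3},\qquad \omega^{(2)}_{\gamma\gamma}=m_1\frac{d^{(0)}_{\gamma\gamma}\tilde s^{(1)}_{\gamma\gamma}-2\tilde d^{(1)}_{\gamma\gamma}s^{(0)}_{\gamma\gamma}}{(d^{(0)}_{\gamma\gamma})^3}.$$
*In particular, the leading diagonal terms are the one-parameter quantities $\Omega^{(0)}_\theta$ and $\Omega^{(1)}_\gamma$ formed from the diagonal entries of $D$ and $S$.*

This statement corrects misprints in AM's expansion of $S_\theta$, in the first two terms of their $\Omega^{(3)}_\gamma$, and in the first term of their $\omega^{(2)}_{\gamma\gamma}$. There is also one change of substance: AM's part 3 has no tildes. That version is right when $d^{(1)}_{\theta\gamma}=d^{(1)}_{\gamma\theta}=0$, but Section 4.2 shows that it fails in general.

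## 4. Two Ornstein–Uhlenbeck examples.

4.1. *Moments of the sampling interval.* Let $dX_t=-(X_t-\beta)\,dt+\sqrt2\,dW_t$ and $h=y_1-\beta$. AM's printed assumptions hold as soon as $m_2<\infty$. Here $\alpha=0$ and $T=2\varphi(\varepsilon)/(1-\varphi(\varepsilon))$.

Formula AM(32), which is (10) with $n=3$, makes $\varepsilon T$ a quadratic polynomial up to $O(\varepsilon^3)$. Since $\varepsilon/(1-\varphi(\varepsilon))=\varepsilon+\varepsilon T/2$, it follows that $\varphi$ is a cubic polynomial up to $O(\varepsilon^4)$. Taking a fourth difference,

$$E[(1-e^{-\varepsilon\Delta_0})^4]=\sum_{k=0}^4(-1)^k\binom4k\varphi(k\varepsilon)=O(\varepsilon^4).$$

Fatou's lemma gives $m_4<\infty$. Thus AM(32) requires precisely the moment assumed in Theorem 1.

4.2. *Joint maximum likelihood.* Let $dX_t=-\theta X_t\,dt+\sqrt\gamma\,dW_t$, take $\Delta_0=1$, and let $h$ be the likelihood score. The transition law is Gaussian, with mean $e^{-\theta\delta}y_0$ and variance $\gamma(1-e^{-2\theta\delta})/(2\theta)$. The matrix $S=-D$ is its Fisher information, so

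$$s^{(1)}_{\theta\theta}=\frac1{2\theta_0},\qquad s^{(1)}_{\theta\gamma}=-\frac1{2\gamma_0},\qquad s^{(0)}_{\gamma\gamma}=\frac1{2\gamma_0^2}.$$

Direct inversion of $\Omega=\varepsilon S^{-1}$ gives $\omega^{(1)}_{\theta\gamma}=2\theta_0\gamma_0$, in agreement with Theorem 2. The formula without the tilde gives $-2\theta_0\gamma_0$.

## 5. Extensions.

5.1. *Time reversal and primitive conditions.* Define $h^*(y_1,y_0,\delta,\varepsilon)=h(y_0,y_1,\delta,\varepsilon)$. Regularity of $h^*$ can replace regularity of the products $h_i\rho_j$.

PROPOSITION 1. *Suppose that $h^*$ is $n$-admissible, with second moments in (a). Write the resulting expansion from Lemma 1 as $E[h_i^*(Z_\varepsilon)\mid Y_0]=\rho_i^*(Y_0,\varepsilon)+O(\varepsilon^n)$. Then Theorem 1(2) holds without admissibility of $h_i\rho_j$, with $\int\rho_i^*\rho_j\,\pi$ in place of $\mathcal M_n[h_i\rho_j]$.*

COROLLARY 1. *Let Assumptions 1–3 hold, and let $\tilde h$, $H$ and $\bar\beta$ be smooth. Suppose that $\mu$, $\sigma^2$, $\tilde h$, $H$ and all their derivatives are bounded by polynomials in $(y_1,y_0,\delta)$, uniformly for $(\beta,\varepsilon)$ near $(\beta_0,0)$. Suppose also that $\pi$ and $\Delta_0$ have moments of all positive orders, and that $E[\Delta_0^{-2}]<\infty$ if $H\not\equiv0$. Then $D$, $S_0$ and $\varepsilon T$ have expansions in powers of $\varepsilon$ to every order.*

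5.2. *Vector parameters.* Theorem 1 places no restriction on the dimensions of $h$ and $\beta$. Suppose that $D=\varepsilon^\nu\bar D$ and $S=\varepsilon^\nu\bar S$, where the limit of $\bar D$ has full column rank and the limit of $\bar S$ is positive definite. Then $\varepsilon^{\nu-1}\Omega=m_1(\bar D'\bar S^{-1}\bar D)^{-1}$ is an analytic function of $(\bar D,\bar S)$ near their limits. It therefore has an expansion to the same order as they do, also in overidentified systems.

## 6. Proofs.

6.1. *Proof of Lemma 1.* Let $g$ be regular of order $N$. Given $(X_0,\Delta_0)$, Itô's formula shows that, for $k<N$,

$$\Gamma^kg(Z_t)-\Gamma^kg(Z_0)-\int_0^t\Gamma^{k+1}g(Z_s)\,ds$$

is a local martingale. By (b), it is a martingale. Take expectations, using (a) and Fubini's theorem, and iterate in $k$:

$$E[g(Z_\varepsilon)\mid Y_0]=\sum_{k<N}\frac{\varepsilon^k}{k!}E[\Gamma^kg(Z_0)\mid Y_0]+\int_0^\varepsilon\frac{(\varepsilon-t)^{N-1}}{(N-1)!}E[\Gamma^Ng(Z_t)\mid Y_0]\,dt .$$

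By (a), the last term is $O(\varepsilon^N)$ in $L^1$, and in $L^2$ if (a) holds with second moments. Now take $g=\Delta_0^{-p}f_p$ and $N=n+p$, divide by $\varepsilon^p$, and sum over $p$. ∎

6.2. *Proof of Lemma 2.* This is the usual proof of Hardy's inequality [see Muckenhoupt (1972)]. Fix an interior point $x_*$. Let $\Pi(x)$ be the $\pi$-mass lying beyond $x$, on the side away from $x_*$.

The formula for $\pi$ gives $\partial(\sigma\pi)=2\tilde\mu\pi$. Near $\bar x$ we have $\tilde\mu\le-b<0$, and integration gives $2b\,\Pi\le\sigma\pi$ there. The same argument applies near $\underline x$. By compactness in between, $\Pi\le C\sigma\pi$ everywhere.

Let $f\in L_0^2$ be in the domain of $L$, and put $g=f-f(x_*)$. Then $g(x)^2$ is at most the integral of $2|g\,\partial f|$ between $x_*$ and $x$. The Tonelli theorem and the Cauchy–Schwarz inequality give

$$\|g\|^2\le2\int|g\,\partial f|\,\Pi\le2C\|g\|\,\|\sigma\partial f\| .$$

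Since $f$ has mean zero, $\|f\|^2\le\|g\|^2\le8C^2\mathcal E(f,f)$. Take $\kappa=1/(8C^2)$. The bound on $P=\varphi(\varepsilon L)$ follows because $\varphi$ is positive and strictly decreasing. ∎

6.3. *Proof of Lemma 3.* By Lemma 2, the geometric series in (2) converges on $L^2_0$. So $r=K_\varepsilon q$, where $K_\varepsilon=\psi(\varepsilon L)L^{-1}$.

The Taylor bound for $e^{-x}$ and the condition $m_{n+1}<\infty$ give

$$\frac1{\psi(z)}=\frac{1-\varphi(z)}{m_1z}=\sum_{k<n}\frac{(-z)^km_{k+1}}{(k+1)!\,m_1}+O(z^n).$$

Consequently, for $1\le j\le n$,

$$\Big|\psi(z)-\sum_{k<j}c_kz^k\Big|\le Cz^j\qquad\text{for all }z>0. \tag{12}$$

For $z\le1$, this follows by taking reciprocals. For $z\ge1$, it follows from $0<\psi(z)\le m_1z/(1-\varphi(1))$.

Put $z=\varepsilon\lambda$ in (12) and divide by $\lambda$. The spectral theorem then gives, for $g\in L_0^2$ in the domain of $L^{j-1}$,

$$\Big\|K_\varepsilon g-\sum_{k<j}c_k\varepsilon^kL^{k-1}g\Big\|\le C\varepsilon^j\|L^{j-1}g\| . \tag{13}$$

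The case $j=1$ shows that $\|K_\varepsilon\|\le\kappa^{-1}+C\varepsilon$. Hence $K_\varepsilon$ maps the remainder of $q$ to $O(\varepsilon^n)$. Each $q^{(l)}$ has mean zero, because $q$ has mean zero for every $\varepsilon$. Applying (13) with $g=q^{(l)}$ and $j=n-l$ proves part 1.

For part 2, let $\eta(z)=(\psi(z)-1)/z-c_1$. This function is bounded, by (12) with $j=1$. It tends to zero as $z\to 0$, because $m_2<\infty$ gives $1/\psi(z)=1-c_1z+o(z)$. Now

$$r-L^{-1}q-\varepsilon c_1q=\varepsilon\,\eta(\varepsilon L)q ,$$

and $\|\eta(\varepsilon L)q\|\le C\|q-q^{(0)}\|+\|\eta(\varepsilon L)q^{(0)}\|$. This tends to zero by bounded convergence in the spectral integral, which proves part 2.

Finally, $\mathcal E(L^{-1}g,f)=\int gf\pi$ for every smooth $f$ whose derivative has compact support. Since $g$ has mean zero, integrating the right side by parts gives (8). ∎

Our $r$ agrees with the renewal integral AM(28), although the proof does not need this. By Wald's identity, the weight in that integral is $w(t)=\varepsilon m_1\sum_{k\ge0}\Pr(\tau_k\le t)$. Its spectral multiplier is therefore $\int_0^\infty\lambda e^{-\lambda t}w(t)\,dt=\psi(\varepsilon\lambda)/\lambda$.

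6.4. *Proof of Theorem 1.* The expansions (9) are Lemma 1 applied to $\dot h$ and $hh'$. To see that no negative power of $\varepsilon$ occurs, use the product rule

$$\Gamma(fg)=f\,\Gamma g+g\,\Gamma f+\Delta_0\sigma^2\,\partial_{y_1}f\,\partial_{y_1}g . \tag{14}$$

With Assumption 3, it shows that $\dot H$, $H_i\tilde h_j$, $H_i\rho_j$, $H_iH_j$ and $\Gamma(H_iH_j)$ all vanish at $Z_0$. These are exactly the terms with $k<p$ in (5). In particular, $S_0=O(1)$. The same rule gives $\Gamma(H_i\rho_j)=(\Gamma H_i)\rho_j$ at $Z_0$, which is the form used in AM(33).

For $k\ge1$, the Markov property gives

$$E[h_j^{[k]}\mid Y_0,Y_1,\Delta_1]=\varepsilon^{\alpha_j}(P^{k-1}q_j)(Y_1).$$

By Lemma 2, these terms are absolutely summable in $L^2$. Therefore

$$m_1T_{ij}=\varepsilon^{\alpha_j-1}E[h_i^{[0]}r_j(Y_1)]+\varepsilon^{\alpha_i-1}E[h_j^{[0]}r_i(Y_1)] . \tag{15}$$

The Cauchy–Schwarz inequality, Lemma 3 and $S_0=O(1)$ give

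$$E[h_i^{[0]}r_j(Y_1)]=E[(h_i\rho_j)(Z_\varepsilon)]+O(\varepsilon^n). \tag{16}$$

By Lemma 1, the right side is $\mathcal M_n[h_i\rho_j]+O(\varepsilon^n)$. Substitution in (15) proves (10). ∎

6.5. *Proof of Theorem 2.* For one parameter, (4) is $\Omega=\varepsilon m_1S/D^2$. If $x=x_0+\varepsilon x_1+\varepsilon^2x_2+O(\varepsilon^3)$ with $x_0\neq0$, then

$$x^{-2}=\frac1{x_0^2}-\varepsilon\,\frac{2x_1}{x_0^3}+\varepsilon^2\,\frac{3x_1^2-2x_0x_2}{x_0^4}+O(\varepsilon^3).$$

If $x$ is known only up to $O(\varepsilon^2)$, the first two terms hold with that error. Taking $x=D/\varepsilon$ proves part 1, and taking $x=D$ proves part 2.

For part 3, put

$$U=\frac{D_{\theta\gamma}}{D_{\gamma\gamma}}=\varepsilon u+O(\varepsilon^2),\qquad V=\frac{D_{\gamma\theta}}{D_{\theta\theta}}=v+O(\varepsilon),\qquad M=\begin{pmatrix}1&-U\\-V&1\end{pmatrix}.$$

The matrix $M$ is invertible for small $\varepsilon$, and (4) is unchanged when $(D,S)$ is replaced by $(\tilde D,\tilde S)=(MD,MSM')$. The matrix $\tilde D$ is diagonal, and

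$$\begin{aligned}
\tilde D_{\theta\theta}&=D_{\theta\theta}-UD_{\gamma\theta},&\quad\tilde S_{\theta\theta}&=S_{\theta\theta}-2US_{\theta\gamma}+U^2S_{\gamma\gamma},\\
\tilde D_{\gamma\gamma}&=D_{\gamma\gamma}-VD_{\theta\gamma},&\tilde S_{\gamma\gamma}&=S_{\gamma\gamma}-2VS_{\theta\gamma}+V^2S_{\theta\theta},\\
&&\tilde S_{\theta\gamma}&=(1+UV)S_{\theta\gamma}-VS_{\theta\theta}-US_{\gamma\gamma}.
\end{aligned}$$

These entries have expansions of the assumed form. Their leading diagonal coefficients are unchanged, and their other coefficients are given by (11). Since $\Omega_{ij}=\varepsilon m_1\tilde S_{ij}/(\tilde D_{ii}\tilde D_{jj})$, the diagonal entries follow from the one-parameter calculation. The off-diagonal entry follows by dividing the leading terms. ∎

6.6. *Proofs of Proposition 1 and Corollary 1.* Since $e^{-tL}$ is self-adjoint, $(Y_1,Y_0,\Delta_1)$ and $(Y_0,Y_1,\Delta_1)$ have the same law. The expectation on the right of (16) therefore equals

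$$E[h_i^*(Z_\varepsilon)\rho_j(Y_0,\varepsilon)]=\int\rho_i^*\rho_j\,\pi+O(\varepsilon^n).$$

With (15), this proves the proposition.

Under the conditions of the corollary, every iterate of $\Gamma$ that occurs is a polynomial in $\Delta_0$ whose coefficients have polynomial growth. Given $\Delta_0$, both $X_0$ and $X_{t\Delta_0}$ have law $\pi$. Hölder's inequality thus gives (a) and (b), for every order, for $\dot h$ and $hh'$. It gives them with second moments for $h$ and $h^*$.

Take $\alpha_j=0$. Lemma 1 expands $q_j$ to every order, with coefficients whose derivatives all have polynomial growth. By Section 2.1, these coefficients lie in the domain of every power of $L$. Theorem 1(1) and Proposition 1 now apply for every $n$. ∎

**7. Conclusions.** The variance expansions for a randomly sampled diffusion follow from two Taylor formulas. One is taken along the process $Z$, whose generator is $\Gamma$. The other is for the scalar function $\psi$, which carries the effect of the sampling law on the sum of the serial correlations. No renewal theory is needed, and higher orders require no new argument. The proof uses i.i.d. sampling and the reversibility of scalar diffusions, so it does not address the extensions to jumps and dependent sampling intervals that AM outline in their Section 5.
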